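# Obstructions to Ramanujan coverings of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Puder and Sawin proved that every bipartite graph has a Ramanujan covering with any number of sheets. They asked which group representations can replace the standard representation of the symmetric group in their theorem. We show that some group element must act without a nonzero invariant vector. This answers their one-sided question for all irreducible representations of compact connected Lie groups and of $S_n$ with $n\ge 12$ even. It also rules out, for every odd $q$, the representation of $\mathrm{PSL}_2(\mathbb F_q)$ that they proposed. We then show that their theorem fails, for every number of sheets, under the two stronger definitions of the Ramanujan property used for irregular graphs. Along the way, we extend their theorem to all graphs with loops.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Weighted graphs. 4. Invariant vectors. 5. Stronger Ramanujan properties.

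## 1. Introduction

This article studies how far the existence theorem for Ramanujan coverings extends. We first change the group that labels the edges, and find an obstruction caused by invariant vectors. We then change the definition of the Ramanujan property, and find an obstruction that applies to all groups of matrices of a given size.

### 1.1. Background

Let $G$ be a finite connected graph, $T$ its universal covering tree, and $\rho(G)$ the norm of the adjacency operator $A_T$. A finite covering of $G$ inherits the eigenvalues of $G$, and its other eigenvalues are called *new*. The covering is *one-sided Ramanujan* if the new eigenvalues are at most $\rho(G)$, and *Ramanujan* if they lie in $[-\rho(G),\rho(G)]$. The two notions agree for bipartite graphs.

Bilu and Linial [BL] conjectured that every regular graph has a Ramanujan 2-covering. Marcus, Spielman and Srivastava [MSS] proved the one-sided statement. The two-sided statement was recently disproved by Xu [Xu] in degree three and by Beiruty [Bei] in every degree $d\geq3$.

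Hall, Puder and Sawin [HPS] extended the one-sided theorem to any number of sheets, leaving open the case of irregular graphs with loops. They also allowed the edges to be labelled by matrices from a group representation, and asked which representations guarantee a Ramanujan labelling of every graph [HPS, Question 1.6]. They proved a sufficient condition involving complex reflection groups. As a candidate beyond their method, they singled out the $q$-dimensional representation of $\mathrm{PSL}_2(\mathbb F_q)$ [HPS, Remark 1.13]. Their negative examples [HPS, Remark 1.14] are reducible, and we know of no earlier example of a nontrivial irreducible representation for which the one-sided statement fails.

For irregular graphs, two other definitions are in use. One asks that the new eigenvalues belong to the spectrum of $A_T$, which may have gaps [Par, OW]. The other asks that the new non-backtracking eigenvalues be bounded by the non-backtracking spectral radius of $T$, which was computed in [AFH]. Random coverings satisfy both conditions up to an error that vanishes as the number of sheets grows [BC, Bor]. To our knowledge, it was not known whether bipartite graphs always have coverings with a prescribed number of sheets satisfying either condition exactly. The trees without Ramanujan quotients of [LN] do not decide this, since their obstruction comes from an old eigenvalue.

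### 1.2. The two constructions

The first graph is a weighted star with many rays and a loop at the end of each ray. An invariant vector of the $n\times n$ matrix on a loop has weight only $1/n$ in a normalized trace. Near the edge of the spectrum, however, its contribution to the resolvent exceeds the whole contribution of the corresponding line in $T$.

The second graph consists of two vertices joined by paths of lengths $K^{k+1}+K^j$, $1\le j\le k$. As the spectral parameter varies, the paths interfere with every possible pattern of signs. Matrices of bounded size cannot produce enough cancellation for all these patterns at once.

### 1.3. Main results

Call a unitary representation *admissible* if every graph has a one-sided Ramanujan labelling by matrices in its image. We prove the following.

1. Admissibility can be tested on simple bipartite graphs. Consequently **every graph, with or without loops, has a one-sided Ramanujan $r$-covering for every $r$** (Corollary 3.2.1).

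2. **A representation in which every group element has a nonzero invariant vector is not admissible.** One simple bipartite graph is a counterexample for all such representations of dimension at most $m$ (Theorem 4.1.2). In particular (Corollary 4.2.1):
   - an irreducible representation of a compact connected Lie group is admissible if and only if the centre acts nontrivially;
   - for even $n\ge12$, the only admissible irreducible representations of $S_n$ are the sign and the standard representation;
   - for odd $q$, the representation of $\mathrm{PSL}_2(\mathbb F_q)$ proposed in [HPS] is not admissible.

3. The obstruction can occur on a regular graph. There is a simple cubic graph with no one-sided Ramanujan labelling by $SO(3)$ (Theorem 4.3.1).

4. For every $m$ there is a simple bipartite graph without leaves on which **every unitary labelling of dimension at most $m$ violates both stronger definitions** (Theorems 5.2.1 and 5.3.1). This applies to every covering with $2\le r\le m+1$ sheets.

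We do not classify the admissible representations of all finite groups. For example, $\mathrm{PSL}_2(\mathbb F_{2^a})$ with $a\ge2$ remains undecided.

### 1.4. Notations

- Graphs are finite and connected, except for covering trees; coverings may be disconnected. Loops and multiple edges are allowed unless the graph is called simple.
- Each edge, including a loop, gives two oriented edges $e$ and $\bar e$. Their origin and terminus are written $o(e)$ and $t(e)$.
- We write $\mathrm{tr}_n$ for the normalized trace on $n\times n$ matrices, and identify scalars with scalar operators.
- For a bounded self-adjoint operator, $H\succeq0$ means that $H$ is positive semidefinite, and $H\succ0$ means that $H\succeq\delta$ for some $\delta>0$.
- The spectral radius of a matrix $B$ is $\mathrm{rad}(B)$.

### 1.5. Organization of this paper

- Section 2 contains the definitions and the results that we quote.
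- Section 3 simulates weights and potentials by simple bipartite graphs.
- Section 4 proves the obstruction from invariant vectors and its consequences.
- Section 5 treats the two stronger definitions. It is independent of Sections 3 and 4.

## 2. Preliminaries

### 2.1. Connections and coverings

**2.1.1 Definition.** Let $\Gamma$ be a subgroup of $U(n)$. A *$\Gamma$-connection* on $G$, of *rank* $n$, assigns to each oriented edge a matrix $U_e\in\Gamma$, with $U_{\bar e}=U_e^*$. Its adjacency and non-backtracking operators act on $\mathbb C^n$-valued functions of vertices and of oriented edges, respectively:
$$
(A_Uf)(v)=\sum_{o(e)=v}U_ef(t(e)),\qquad
(B_Uf)(e)=U_e\sum_{\substack{o(e')=t(e)\\ e'\ne\bar e}}f(e').
$$
The *holonomy* of a path is the ordered product of the matrices along it. The connection is *one-sided Ramanujan* if $\rho(G)-A_U\succeq0$.

We write $B_G$ for the non-backtracking operator of the trivial connection of rank one.

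An $r$-covering is a connection by $r\times r$ permutation matrices. These matrices fix the all-ones vector and act on its orthogonal complement by the *standard representation*. The new eigenvalues of the covering, for either operator, are the eigenvalues of the resulting connection of rank $r-1$.

**2.1.2 Definition.** A closed subgroup $\Gamma\subset U(n)$ is *admissible* if every graph carries a one-sided Ramanujan $\Gamma$-connection. A unitary representation of a compact group is admissible if its image is.

### 2.2. Schur complements

Let
$$
H=\begin{pmatrix}P&Q\\Q^*&S\end{pmatrix}
$$
be a bounded self-adjoint operator with $S$ invertible. Then $H$ is congruent, through a bounded invertible operator, to $(P-QS^{-1}Q^*)\oplus S$. We call passing to $P-QS^{-1}Q^*$ *eliminating* the second block.

Thus $H$ is invertible if and only if its Schur complement is. If $S\succ0$, the same equivalence holds for each of the properties $\succeq0$ and $\succ0$.

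### 2.3. Known results

We use two cases of the existence theorem.

**2.3.1 Theorem** ([HPS, Theorems 1.2 and 1.11]). *Let $\Gamma$ be the image of the standard representation of $S_r$, $r\ge2$, or a nontrivial finite subgroup of $U(1)$. Then every loopless graph carries a one-sided Ramanujan $\Gamma$-connection.*

The next statement is a special case of the main theorem of Amrutha, Prasad and Velmurugan.

**2.3.2 Theorem** ([APV]). *Let $n\ge12$ be even. In an irreducible representation of $S_n$ other than the sign and the standard representation, every permutation has a nonzero invariant vector.*

We also use that the adjacency operator of the $k$-regular tree has norm $2\sqrt{k-1}$ [Kes]. Putting signs on the edges of a tree does not change this norm, since they are removed by conjugating with a diagonal matrix of signs.

## 3. Weighted graphs

### 3.1. Definition and reduction

**3.1.1 Definition.** A *weighted graph* is a graph with weights $a_e=a_{\bar e}>0$ on its edges and real numbers $d_v$ on its vertices. For a connection $U$, set
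$$
(H_Uf)(v)=d_vf(v)-\sum_{o(e)=v}a_eU_ef(t(e)).
$$
We denote by $H_T$ the scalar operator on $\ell^2(T)$ given by the same formula, with the lifted coefficients and the trivial connection.

**3.1.2 Proposition.** *Let $G$ be a weighted graph with $H_T\succ0$. There is a simple bipartite unweighted graph $G'$ with the following property. For every $n$ and every subgroup $\Gamma\subset U(n)$, if $G'$ carries a one-sided Ramanujan $\Gamma$-connection, then $G$ carries a $\Gamma$-connection with $H_U\succeq0$.*

*Proof.* We first remove the edge weights. Replace each edge $e$, from $u$ to $v$, by two edges of weight one through a new vertex $w$. Put $d_w=1/a_e$, and increase both $d_u$ and $d_v$ by $a_e$. For a loop, this increases $d_u$ by $2a_e$.

Suppose that the new edges carry $V_1$ and $V_2$. Eliminating $w$ subtracts from the quadratic form the quantity
$$
a_e\|V_1^*f(u)+V_2f(v)\|^2
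=a_e\|f(u)\|^2+a_e\|f(v)\|^2+2a_e\operatorname{Re}\langle f(u),V_1V_2f(v)\rangle .
$$
Eliminating all new vertices therefore returns the original operator, with $U_e=V_1V_2\in\Gamma$. The same computation applies on the covering trees, and the eliminated block is $\succ0$. So it suffices to prove the proposition for the subdivided graph. After two subdivisions, we may assume that $G$ is simple and bipartite and that all $a_e$ equal one.

We now remove the numbers $d_v$. Choose $\delta>0$ with $H_T\succeq\delta$, and choose $x>\max(1/\delta,\max_vd_v)$. Form $G'$ by attaching
$$
\ell_v=\lceil x(x-d_v)\rceil
$$
leaves to each vertex $v$. Eliminating the leaves from $x-A$ gives $\operatorname{diag}(d')-A$ on the remaining vertices, where
$$
d'_v=x-\frac{\ell_v}{x}\in\Big(d_v-\frac1x,\ d_v\Big].
$$
This holds on the covering tree and for every connection.

Since $d'_v>d_v-\delta$, the operator $x-A$ is positive semidefinite on the covering tree of $G'$. The spectrum of a tree is symmetric, so $\rho(G')\le x$. A one-sided Ramanujan connection on $G'$ thus satisfies $x-A_U\succeq0$. Its restriction to $G$ satisfies $\operatorname{diag}(d')-A_U\succeq0$, and $d'_v\le d_v$ gives $H_U\succeq0$. ∎

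### 3.2. Link with graphs with loops

**3.2.1 Corollary.** *Let $\Gamma\subset U(n)$ be a closed subgroup. If every simple bipartite graph carries a one-sided Ramanujan $\Gamma$-connection, then $\Gamma$ is admissible.*

*In particular, the groups of Theorem 2.3.1 are admissible, and every graph has a one-sided Ramanujan $r$-covering for every $r$.*

*Proof.* Given $G$ and $\varepsilon>0$, take $a_e=1$ and $d_v=\rho(G)+\varepsilon$. Then $H_T\succ0$. Proposition 3.1.2 gives a $\Gamma$-connection with $\rho(G)+\varepsilon-A_U\succeq0$. The set of $\Gamma$-connections on $G$ is compact, so we may let $\varepsilon$ tend to zero. ∎

## 4. Invariant vectors

### 4.1. A trace inequality

Let $A_{\mathbb Z}$ be the adjacency operator of the line. For $y>2$, the diagonal entries of $(y-A_{\mathbb Z})^{-1}$ equal
$$
\gamma(y)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{y-2\cos\theta}=\frac1{\sqrt{y^2-4}} .
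$$
By the Cauchy–Schwarz inequality, for every $f\in\ell^2(\mathbb Z)$ and $v\in\mathbb Z$,
$$
|f(v)|^2\le\gamma(y)\,\langle f,(y-A_{\mathbb Z})f\rangle. \tag{1}
$$

**4.1.1 Proposition.** *Let $y>2$ and $c>\gamma(y)$. There is a simple bipartite graph $G'$ with the following property. If $G'$ carries a one-sided Ramanujan $\Gamma$-connection for a subgroup $\Gamma\subset U(n)$, then some $W\in\Gamma$ satisfies*
$$
\mathrm{tr}_n\big[(y-W-W^*)^{-1}\big]\le c. \tag{2}
$$

*Proof.* Consider the weighted graph with vertices $v_0,v_1,\dots,v_N$ defined as follows. For $i\ge1$, join $v_i$ to $v_0$ by an edge of weight $N^{-1/2}$, put a loop of weight one at $v_i$, and set $d_{v_i}=y$. Set $d_{v_0}=c$. We claim that $H_T\succ0$ for large $N$.

Call the lifts of $v_0$ *centres*. The other vertices of $T$ are partitioned into bi-infinite *lines*, which cover the loops. Each vertex of a line is adjacent to exactly one centre. Writing $f_\ell$ for the restriction of $f$ to a line $\ell$, we have
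$$
\langle f,H_Tf\rangle
=c\sum_{w}|f(w)|^2+\sum_\ell\langle f_\ell,(y-A_{\mathbb Z})f_\ell\rangle
-\frac2{\sqrt N}\sum_{w}\sum_{v\sim w}\operatorname{Re}\big(\overline{f(w)}f(v)\big),
$$
where $w$ runs over the centres.

Choose $y'\in(2,y)$ with $\gamma':=\gamma(y')<c$, and root $T$ at a centre. When $v$ is a child of the centre $w$, use
$$
\frac2{\sqrt N}|f(w)f(v)|\le\frac{\gamma'}N|f(w)|^2+\frac1{\gamma'}|f(v)|^2 .
$$
A centre has at most $N$ children. A line contains exactly one child of a centre, namely its vertex closest to the root. By (1), the total contribution of these edges is at most
$$
\gamma'\sum_w|f(w)|^2+\sum_\ell\langle f_\ell,(y'-A_{\mathbb Z})f_\ell\rangle .
$$
The remaining edges join a centre to its parent. They form a matching, so they contribute at most $N^{-1/2}\|f\|^2$. Hence
$$
H_T\succeq\min(c-\gamma',\,y-y')-N^{-1/2},
$$
which proves the claim.

Fix such an $N$, and let $G'$ be given by Proposition 3.1.2. A one-sided Ramanujan $\Gamma$-connection on $G'$ gives a $\Gamma$-connection on the weighted graph with $H_U\succeq0$. Let $V_i$ be its matrix on the edge from $v_0$ to $v_i$, and $W_i$ its matrix on the loop at $v_i$. Since $y-W_i-W_i^*\succ0$, we may eliminate $v_1,\dots,v_N$ and obtain
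$$
c-\frac1N\sum_{i=1}^NV_i(y-W_i-W_i^*)^{-1}V_i^*\succeq0 .
$$
Taking normalized traces shows that some $W_i$ satisfies (2). ∎

**4.1.2 Theorem.** *For every $m\ge1$ there is a simple bipartite graph $G_m$ with the following property. Let $n\le m$, and let $\Gamma\subset U(n)$ be a subgroup in which every element has the eigenvalue $1$. Then every $\Gamma$-connection on $G_m$ has an eigenvalue larger than $\rho(G_m)$.*

**4.1.3 Remark.** The invariant vector may depend on the group element. Groups with this property are called *unisingular*, and many of them are irreducible.

*Proof.* Take $y=2+m^{-2}$ and $c=m/2$. Then $\gamma(y)=m/\sqrt{4+m^{-2}}<c$. Let $G_m$ be the graph of Proposition 4.1.1. For $W\in\Gamma$, the matrix $(y-W-W^*)^{-1}$ is positive and has the eigenvalue $(y-2)^{-1}=m^2$. Its normalized trace is therefore at least $m^2/n\ge m>c$. So no element of $\Gamma$ satisfies (2). ∎

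### 4.2. Irreducible representations

**4.2.1 Corollary.**

1. *An irreducible unitary representation of a compact connected Lie group is admissible if and only if the centre acts nontrivially.*
2. *For even $n\ge12$, the admissible irreducible representations of $S_n$ are exactly the sign and the standard representation.*
3. *If the standard representation of $S_r$, restricted to a subgroup, is admissible, then that subgroup contains an $r$-cycle.*
4. *For odd $q$, the $q$-dimensional representation of $\mathrm{PSL}_2(\mathbb F_q)$ on functions of sum zero on $\mathbb P^1(\mathbb F_q)$ is not admissible.*

*Proof.* (1) The centre acts by scalars. If it acts nontrivially, its image is a nontrivial closed subgroup of $U(1)$, so it contains a nontrivial finite subgroup. Connections with values in these scalars suffice, by Corollary 3.2.1.

Suppose that the centre acts trivially. The centre is the intersection of the kernels of the roots in a maximal torus, so the highest weight belongs to the root lattice. Then zero is a weight of the representation [Hum, §§13.4 and 21.3]. Thus the maximal torus fixes a nonzero vector. Every group element is conjugate into this torus, and Theorem 4.1.2 applies.

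(2) Combine Theorems 2.3.2 and 4.1.2 with Corollary 3.2.1.

(3) A permutation with at least two cycles fixes a nonzero vector of sum zero. Apply Theorem 4.1.2.

(4) The group is generated by unipotent elements, which have odd order. It therefore acts on $\mathbb P^1(\mathbb F_q)$ by even permutations. Since $q+1$ is even, a $(q+1)$-cycle is odd, and (3) applies. ∎

**4.2.2 Remark.** The graph in (4) is irregular and depends on $q$. Our result does not decide the case of the particular base graph with two vertices discussed in [HPS, Remark 1.13].

### 4.3. A cubic graph

In dimension three the base graph can be taken regular. We use a large tree to amplify the effect of a short cycle, a device in the same circle of ideas as the two-sided counterexamples [Xu, Bei].

**4.3.1 Theorem.** *There is a simple cubic graph on which every $SO(3)$-connection has an eigenvalue larger than $2\sqrt2$.*

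**4.3.2 Remark.** This covers the irreducible rotation representations of $A_4$, $S_4$ and $A_5$. In particular, the graph has no one-sided Ramanujan 4-covering defined by even permutations.

*Proof.* Every simple graph of maximum degree at most three is an induced subgraph of a simple cubic graph. Indeed, take two copies, join corresponding vertices of degree less than three, and repeat. Passing to an induced subgraph cannot increase the largest eigenvalue. It therefore suffices to find an example of maximum degree three.

Set $x=2\sqrt2$ and $g=1/\sqrt2$, so that $x-2g=1/g$. For a rooted graph $F$ with a connection satisfying $x-A_U\succ0$, let $R(F)$ be the diagonal block of $(x-A_U)^{-1}$ at the root. Write $F\vee F'$ for the graph obtained by joining a new root to the roots of disjoint copies of $F$ and $F'$. If the new edges carry $V$ and $V'$, the Schur complement at the new root is
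$$
x-VR(F)V^*-V'R(F')V'^*. \tag{3}
$$
When (3) is positive definite, its inverse is $R(F\vee F')$.

*Step 1: binary trees.* Let $Y_0$ be a single vertex and $Y_{p+1}=Y_p\vee Y_p$. For every connection, $R(Y_p)$ is the scalar $g_p$ given by $g_0=1/x$ and $g_{p+1}=1/(x-2g_p)$. This sequence increases to $g$.

*Step 2: a triangle.* Let $F_0$ be a rooted triangle in which each of the two other vertices is joined to the root of its own copy of $Y_p$. Set $F_{s+1}=F_s\vee Y_p$ and $\beta=x-g_p>1$. If $W$ is the holonomy of the triangle, the Schur complement at the root of $F_0$ is
$$
x-\frac{2\beta+W+W^*}{\beta^2-1}.
$$
For $W\in SO(3)$, the eigenvalues of $(W+W^*)/2$ are $1,c,c$ for some $c\in[-1,1]$. Define
$$
r_0(c)=\Big(x-\frac{2\beta+2c}{\beta^2-1}\Big)^{-1},\qquad r_{s+1}(c)=\frac1{\beta-r_s(c)} .
$$
As long as these functions are finite and positive on $[-1,1]$, we have $x-A_U\succ0$ on $F_s$, and $R(F_s)$ has the eigenvalues $r_s(1),r_s(c),r_s(c)$.

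Consider first the limiting value $\beta=x-g=g+1/g$. Then
$$
r_0(c)=\frac7{8\sqrt2-4c}\in(0,1/g).
$$
The map $r\mapsto1/(\beta-r)$ preserves $(0,1/g)$ and multiplies $(r-g)/(1/g-r)$ by $g^2=1/2$. Therefore, uniformly in $c$,
$$
r_s(c)=g+(1/g-g)\,2^{-s}\kappa(c)+O(4^{-s}),\qquad
\kappa(c)=\frac{r_0(c)-g}{1/g-r_0(c)}=\frac{2\sqrt2\,c-1}{9-4\sqrt2\,c}.
$$
The function $\kappa$ is increasing on $[-1,1]$, so
$$
\kappa(1)+2\kappa(c)\ge\kappa(1)+2\kappa(-1)=\frac{3-2\sqrt2}7>0 .
$$
Fix $s$ so large that $r_s(1)+2r_s(c)>3g$ on $[-1,1]$. By continuity in $\beta$ and compactness, we may then fix a finite $p$ and $\delta>0$ such that every $SO(3)$-connection on $F_s$ satisfies
$$
x-A_U\succ0,\qquad \mathrm{tr}_3R(F_s)\ge g+\delta .
$$

*Step 3: amplification.* Set $Z_0=F_s$ and $Z_{j+1}=Z_j\vee Z_j$. These graphs are simple and have maximum degree three. Suppose that an $SO(3)$-connection on $Z_J$ satisfies $x-A_U\succeq0$. We show by induction that, for $j<J$, each copy of $Z_j$ in the construction satisfies
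$$
x-A_U\succ0,\qquad\mathrm{tr}_3R(Z_j)\ge g+\delta_j,\qquad\text{where }\delta_j=\delta+j\delta^2 .
$$

Assume this for $j$, and consider a copy of $Z_{j+1}$ with $j+1<J$. Let $f$ be a vector supported on this copy on which the quadratic form vanishes. By positivity on $Z_J$, we have $(x-A_U)f=0$ everywhere. Evaluating at the parent of the copy shows that $f$ vanishes at its root. Strict positivity on the two copies of $Z_j$ then gives $f=0$.

Thus (3) is positive definite, and its normalized trace is at most $1/g-2\delta_j$. In particular,
$$
1/g-2\delta_j>0. \tag{4}
$$
By convexity of $t\mapsto1/t$,
$$
\mathrm{tr}_3R(Z_{j+1})\ge\frac g{1-2g\delta_j}\ge g+\delta_j+2g\delta_j^2\ge g+\delta_{j+1}.
$$
This completes the induction. So (4) holds for $j=J-2$, which is impossible when $J$ is large. ∎

## 5. Stronger Ramanujan properties

In this section the connection takes values in the whole unitary group. Only its rank is restricted.

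### 5.1. Set-up

Fix $m\ge1$ and put $k=16m$. Let $K$ be a positive multiple of $8$. The graph $\Theta_K$ has two *hubs*, joined by $k$ internally disjoint paths with
$$
L_j=K^{k+1}+K^j,\qquad 1\le j\le k,
$$
edges. It is simple, planar and bipartite, and has no leaves. Given a connection, we write $W_j$ for the holonomy of the $j$-th path from the first hub to the second.

Constants in $O(\cdot)$ may depend on $m$, but not on $K$ or on the connection.

The first lemma is a standard Gaussian averaging argument.

**5.1.1 Lemma.** *Let $W_1,\dots,W_k\in U(n)$ with $n\le m$. There is $\varepsilon\in\{\pm1\}^k$ such that*
$$
\sigma:=\Big\|\sum_{j=1}^k\varepsilon_jW_j\Big\|\ge\frac94\sqrt k .
$$

*Proof.* Choose $\varepsilon$ maximizing $\sigma$. Fix a unit vector $\xi$, and let $\zeta$ be a standard real Gaussian vector in $\mathbb C^n=\mathbb R^{2n}$. Choosing the signs of the individual terms gives $\sum_j|\operatorname{Re}\langle W_j\xi,\zeta\rangle|\le\sigma\|\zeta\|$. Taking expectations yields $k\sqrt{2/\pi}\le\sigma\sqrt{2m}$. Hence $\sigma\ge4\sqrt{k/\pi}>\frac94\sqrt k$. ∎

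For $\varepsilon\in\{\pm1\}^k$, write $\varepsilon_j=(-1)^{b_j}$ with $b_j\in\{0,1\}$, and set
$$
\alpha_\varepsilon=\pi\sum_{l=1}^kb_lK^{-l}.
$$

**5.1.2 Lemma.** *For $1\le j\le k$, we have $L_j\alpha_\varepsilon\equiv\pi b_j+O(K^{-1})$ modulo $2\pi$.*

*Proof.* Since $K$ is even, $K^{k+1}\alpha_\varepsilon\in2\pi\mathbb Z$. In $K^j\alpha_\varepsilon$, the terms with $l<j$ belong to $2\pi\mathbb Z$, the term with $l=j$ is $\pi b_j$, and the others sum to $O(K^{-1})$. ∎

### 5.2. The spectrum of the covering tree

**5.2.1 Theorem.** *For all sufficiently large $K$, every unitary connection of rank at most $m$ on $\Theta_K$ has an adjacency eigenvalue that does not belong to the spectrum of $A_T$. This eigenvalue can be taken within $O(K^{-1})$ of $-\sqrt2$.*

**5.2.2 Remark.** Since $\rho(\Theta_K)\ge2$, the eigenvalue lies in a gap inside the Ramanujan interval. By Theorem 2.3.1, $\Theta_K$ has Ramanujan $r$-coverings in the usual sense for every $r$. For $2\le r\le m+1$, each of them has a new eigenvalue in such a gap.

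*Proof.* We eliminate the interiors of the paths, as is usual for metric graphs. Let $x=2\cos\theta$, where $\sin\theta\ne0$ and $\sin(L_j\theta)\ne0$ for all $j$. On a path with $L_j-1$ vertices, $x-A$ is invertible. Its inverse has diagonal entry $\sin((L_j-1)\theta)/\sin(L_j\theta)$ at either end, and entry
$$
c_j=\frac{\sin\theta}{\sin(L_j\theta)}
$$
between the two ends. The Schur complement of $x-A_U$ on the hubs is therefore
$$
\begin{pmatrix}D&-C\\-C^*&D\end{pmatrix},\qquad
C=\sum_jc_jW_j,\qquad
D=(2-k)\cos\theta+\sin\theta\sum_j\cot(L_j\theta).
$$

The lifts of the hubs in $T$ are the vertices of a $k$-regular tree, whose edges are coloured by $j\in\{1,\dots,k\}$. Let $S_j$ be the adjacency operator of the perfect matching of colour $j$, so that $\|S_j\|=1$. The same elimination turns $x-A_T$ into $D-\sum_jc_jS_j$.

It thus suffices to find $\theta$ such that
$$
D=\|C\|>\Big\|\sum_jc_jS_j\Big\|. \tag{5}
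$$
The equality makes $x$ an eigenvalue of $A_U$, and the inequality makes $x-A_T$ invertible.

Choose $\varepsilon$ and $\sigma$ by Lemma 5.1.1. For $\phi\in[\pi/4,3\pi/4]$, put
$$
\theta=\frac{3\pi}4+\alpha_\varepsilon+\frac\phi{K^{k+1}} .
$$
Then $\theta=3\pi/4+O(K^{-1})$. Since $8$ divides $L_j$, Lemma 5.1.2 gives
$$
L_j\theta\equiv\phi+\pi b_j+O(K^{-1})\pmod{2\pi}.
$$
For large $K$, all the sines above are bounded away from zero. Set $s=\sin\phi/\sin\theta>0$. Uniformly in $\phi$,
$$
sc_j=\varepsilon_j+O(K^{-1}),\qquad sD=(k-2)\sin\phi+k\cos\phi+O(K^{-1}).
$$
It follows that
$$
s\|C\|=\sigma+O(K^{-1}),\qquad s\Big\|\sum_jc_jS_j\Big\|=2\sqrt{k-1}+O(K^{-1}).
$$
Since $\sigma\ge\frac94\sqrt k$, the inequality in (5) holds for every $\phi$ once $K$ is large.

At $\phi=\pi/4$, the main term of $sD$ is $\sqrt2(k-1)>k\ge\sigma$. At $\phi=3\pi/4$, it is $-\sqrt2$. So for large $K$ the continuous function $D-\|C\|$ changes sign on the interval. At one of its zeros, (5) holds, and $x=-\sqrt2+O(K^{-1})$. ∎

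### 5.3. The non-backtracking operator

The non-backtracking operator of the covering tree of $\Theta_K$ has spectral radius $\sqrt{\mathrm{rad}(B_{\Theta_K})}$ [AFH]. This is the Ramanujan bound for the new non-backtracking eigenvalues.

**5.3.1 Theorem.** *For all sufficiently large $K$, every unitary connection $U$ of rank at most $m$ on $\Theta_K$ satisfies*
$$
\mathrm{rad}(B_U)>\sqrt{\mathrm{rad}(B_{\Theta_K})}.
$$

*Proof.* Put $L=K^{k+1}$. A non-backtracking walk has $k-1$ continuations at a hub and one elsewhere, and its visits to hubs are at least $L$ steps apart. Hence
$$
\mathrm{rad}(B_{\Theta_K})^{L}\le k-1. \tag{6}
$$

For $u\ne0$, a solution of $f=uB_Uf$ is determined by its values on the edges leaving the hubs. Call these values $f_j$ at the first hub and $f'_j$ at the second. Thus $1/u$ is an eigenvalue of $B_U$ if and only if the system
$$
f_j=z_jW_j\sum_{l\ne j}f'_l,\qquad f'_j=z_jW_j^*\sum_{l\ne j}f_l\qquad(1\le j\le k) \tag{7}
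$$
has a nonzero solution for $z_j=u^{L_j}$. Let $P_W(z_1,\dots,z_k)$ be the determinant of this system. It is a polynomial whose coefficients depend continuously on $W$, and $P_W(0)=1$.

Suppose that the theorem fails along a sequence $K\to\infty$. After passing to a subsequence, the offending connections have a fixed rank $n\le m$, and their holonomies $W_j^{(K)}$ converge to unitaries $W_j$. Choose $\varepsilon$ and $\sigma$ for this limit by Lemma 5.1.1. Take unit singular vectors $\xi,\eta$ with
$$
\sum_j\varepsilon_jW_j\eta=\sigma\xi,\qquad\sum_j\varepsilon_jW_j^*\xi=\sigma\eta .
$$

Since $\sigma^2>4(k-1)$, the equation $\mu^2-\sigma\mu+k-1=0$ has a real root $\mu\ge\sigma/2>\sqrt k$. Put $z=1/\mu$, so that $z(\sigma-(k-1)z)=1$. As in the Ihara–Bass correspondence, set
$$
f_j=\varepsilon_jW_j\eta-z\xi,\qquad f'_j=\varepsilon_jW_j^*\xi-z\eta .
$$
These vectors are nonzero because $z<1$. We have $\sum_lf'_l=(\sigma-kz)\eta$, and hence
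$$
z\varepsilon_jW_j\sum_{l\ne j}f'_l=z\big(\sigma-(k-1)z\big)\varepsilon_jW_j\eta-z\xi=f_j .
$$
The other equation in (7) follows in the same way. So (7) has a nonzero solution for $z_j=\varepsilon_jz$. In other words, the entire function
$$
F(w)=P_W(\varepsilon_1e^{-w},\dots,\varepsilon_ke^{-w})
$$
vanishes at $w=\log\mu$. It is not identically zero, since it tends to one as $\operatorname{Re}w\to+\infty$.

Now put $u_K(w)=\exp(i\alpha_\varepsilon-w/L)$. By Lemma 5.1.2, $u_K(w)^{L_j}\to\varepsilon_je^{-w}$ locally uniformly in $w$. The entire functions
$$
F_K(w)=P_{W^{(K)}}\big(u_K(w)^{L_1},\dots,u_K(w)^{L_k}\big)
$$
therefore converge locally uniformly to $F$. By Hurwitz's theorem, they have zeros $w_K\to\log\mu$. Each $1/u_K(w_K)$ is an eigenvalue of the corresponding operator $B_U$, so
$$
\mathrm{rad}(B_U)^L\ge e^{\operatorname{Re}w_K}\longrightarrow\mu>\sqrt k .
$$
On the other hand, our assumption and (6) give $\mathrm{rad}(B_U)^L\le\sqrt{k-1}$. This is a contradiction. ∎
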